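\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title[A short proof of polynormality]
{A short proof of the Goodearl--Lenagan polynormality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

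\begin{abstract}
Yakimov constructed polynormal generating sequences for the torus invariant
prime ideals of the quantum nilpotent algebras $\UU^w_-$, and thereby proved a
conjecture of Goodearl and Lenagan on quantum matrices. We give a simpler proof
of his theorem that stays inside $\UU_q(\g)$. Polynormality is read off from
the action of a braid operator on a tensor product. The fact that the sequences
generate the invariant primes, previously imported from the work of Joseph and
Gorelik, follows by induction on the length of $w$. The proof works over every
field and for every $q$ that is not a root of unity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\KK$ be a field and let $q \in \KK^*$ have infinite order. The coordinate
ring of $m \times n$ matrices has a standard deformation $R_q[M_{m,n}]$, with
generators $X_{ij}$ and relations
\begin{gather*}
X_{ij}X_{lj} = qX_{lj}X_{ij}, \qquad X_{ij}X_{ik} = qX_{ik}X_{ij}, \qquad
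X_{ik}X_{lj} = X_{lj}X_{ik}, \\
X_{ij}X_{lk} - X_{lk}X_{ij} = (q-q^{-1})X_{ik}X_{lj} \qquad (i<l,\ j<k).
\end{gather*}
The torus $\Tset^{m+n} = (\KK^*)^{m+n}$ acts on it by rescaling rows and
columns. Goodearl and Lenagan \cite{GLen} conjectured that every invariant
prime ideal is generated by a sequence of quantum minors, each of which is
normal modulo the preceding ones.

Generation by quantum minors, without the normality condition, is due to
Launois \cite{La} for transcendental $q$ and to Casteels \cite{Cas} in general.
Yakimov \cite{Y2} proved the conjecture in characteristic $0$ for $q$
transcendental over $\Qset$. He derived it from a theorem on the subalgebras
$\UU^w_- \subset \UU_q(\g)$ of De Concini--Kac--Procesi \cite{DKP} and Lusztig
\cite{L}, where $\g$ is a simple Lie algebra of rank $r$ and $w$ lies in its
Weyl group. For the longest element, polynormality had been shown
nonconstructively by Caldero \cite{Cal}. Later work gave an analog for quantum
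Grassmannians \cite{LLN}, and extended normal separation, a consequence of
polynormality, to all CGL extensions \cite{GLa}.

The proof in \cite{Y2} has three layers. First, $\UU^w_-$ is identified, up to
an antiisomorphism, with a subquotient of a localized quantum function algebra,
and the $R$-matrix relations are carried through this identification. Second,
the invariant primes are taken from Gorelik's description \cite{G} of the
spectrum of a quantum Bruhat cell translate. Third, the generators are cut down
to the fundamental representations by \cite{Y1} and a theorem of Joseph
\cite{J2}, which is proved by specialization.

In this paper we obtain the same sequences, in the same orders and with the
same normalizing automorphisms \cite[Theorems 3.4, 3.6 and 4.4]{Y2}, without
any of these layers. Polynormality follows from a single identity,
Lemma \ref{lkey}. A reader who is content to quote the generators from
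\cite{Y1}, as is done in \cite{Y2}, can skip Section \ref{gen}. That section
replaces the second and third layers with one induction on the length of $w$.
Section \ref{GL} identifies the generators with quantum minors in the matrix
case. No specialization is involved, so the fundamental representations
suffice for all $\KK$ and $q$, as conjectured in \cite[Remark 4.5]{Y2}.

Apart from textbook facts on $\UU_q(\g)$, we use two results. One is the
complete primeness of invariant primes \cite{GLet}. The other is the Demazure
character formula, which enters through one dimension count and is not needed
in type $A$.

Several ideas below come from earlier work. The coideal property in
Lemma \ref{lkey} is known, see \cite{HS}. Lemma \ref{ltype} adapts an argument
of Joseph \cite[\S 9.3]{J1}. The study of primes through contractions and
leading coefficients goes back to Goodearl--Letzter \cite{GLet} and Cauchon
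\cite{Cau}, and Lemma \ref{llc} is a fragment of Cauchon's method. With the
classification of the invariant primes of $\UU^w_-$ in hand, such contractions
and leading coefficients were computed in \cite{GeY,LY}. The shape of our
induction, with equations that are linear in one variable, is modeled on
Knutson's degeneration of Schubert patches \cite{Kn}.

Two conventions are used throughout. The $\Tset^r$-invariant ideals are the
ideals graded by the root lattice, and we simply call them graded. We write
$a \doteq b$ if $a$ and $b$ agree up to a factor in $\KK^*$.

\section{Braid operators and quantum nilpotent algebras}
\label{qalg}

\subsection{}
We follow the conventions of \cite{Ja}. The algebra $\UU = \UU_q(\g)$ has
generators $E_i, F_i, K_i^{\pm1}$, and
\[
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \qquad
\Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i .
\]
Let $\UU_+$ and $\UU_-$ be generated by the $E_i$ and the $F_i$, respectively,
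and let $\UU_i \cong \UU_{q_i}(\mathfrak{sl}_2)$ be generated by
$E_i, F_i, K_i^{\pm1}$. The symbols $W$, $P$, $P^+$, $Q$, $Q^+$, $\al_i$,
$\om_i$, $\langle\,,\rangle$ and $K_\ga$ ($\ga \in Q$) have their usual
meanings, and $\rho = \om_1 + \dots + \om_r$. We order $W$ by the Bruhat order,
and for weights we write $\nu \le \nu'$ if $\nu' - \nu \in Q^+$. The algebra
$\UU$ is $Q$-graded, and $P$ acts on it by
$\mu \cdot a = q^{\langle \mu, \deg a\rangle} a$.

All modules are finite dimensional of type one. Only the zero element of $\UU$
annihilates all of them \cite[5.11]{Ja}. For $\la \in P^+$ let $V(\la)$ be the
simple module with highest weight vector $v_\la$. Operators on a module $V$ act
on $V^*$ from the right, by composition. We say that $\xi \in V^*$ has
\emph{weight} $\nu$ if it vanishes on all weight spaces other than $V_\nu$.
Then $\xi F_i$ has weight $\nu + \al_i$. For $y \in W$ fix a nonzero
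$\xi_{y\la} \in V(\la)^*$ of weight $y\la$. It is unique up to a scalar.

Let $t_i$ be the \emph{inverse} of the braid operator $T_i$ of
\cite[8.6, 8.14]{Ja}. It acts on $\UU$ by an algebra automorphism, and on all
$\UU_i$-modules compatibly with $\UU_i$-maps. We have
$t_i(av) = t_i(a)t_i(v)$, $t_iV_\nu = V_{s_i\nu}$ and
$t_i^{-1}(F_i) = -K_i^{-1}E_i$. Set
\[
\exp_q(X) = \sum_{k \ge 0} q^{-k(k-1)/2} X^k/[k]_q! .
\]
Then $\exp_q(X)^{-1} = \exp_{q^{-1}}(-X)$, and
$\exp_q(X+Y) = \exp_q(X)\exp_q(Y)$ if $YX = q^2XY$. On the tensor product of
two $\UU_i$-modules,
\begin{equation}
\label{rank1}
t_i = \exp_{q_i}\big((q_i^{-1}-q_i)F_i \otimes E_i\big) \circ (t_i \otimes t_i).
\end{equation}
This is the rank one formula of Kirillov--Reshetikhin and
Levendorskii--Soibelman, in the form of \cite[Proposition 5.3.4]{L}. It is an
identity over $\Zset[q^{\pm1}]$, and so holds for all $\KK$ and $q$.

\subsection{}
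\label{2.2}
Fix a reduced expression $w = s_{i_1} \cdots s_{i_l}$. Put
$t_w = t_{i_1} \cdots t_{i_l}$, $w_j = s_{i_1} \cdots s_{i_{j-1}}$, and
\[
\be_j = w_j\al_{i_j}, \qquad
x_j = (q_{i_j}^{-1}-q_{i_j})\, t_{w_j}(F_{i_j}), \qquad
e_j = t_{w_j}(E_{i_j}).
\]
Iterating \eqref{rank1} shows that on the tensor product of two $\UU$-modules
\begin{equation}
\label{tw}
t_w = \Theta_w \circ (t_w \otimes t_w), \qquad
\Theta_w = \exp_{q_{i_1}}(x_1 \otimes e_1) \cdots \exp_{q_{i_l}}(x_l \otimes e_l).
\end{equation}

Let $A_w \subseteq \UU_-$ be the subalgebra generated by $x_1, \dots, x_l$. By
the PBW theorem and the Levendorskii--Soibelman rule
\cite[Proposition I.6.10]{BG}, it is an iterated skew polynomial ring, hence a
noetherian domain. Explicitly, if $i = i_1$, $w' = s_iw$, $x = x_1$ and
$B = t_i(A_{w'})$, then
\begin{equation}
\label{Ore}
A_w = \bigoplus_{k \ge 0} x^kB, \qquad ax = x\sigma(a) + \delta(a) \quad (a \in B),
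\end{equation}
where $\sigma(a) = (-\al_i) \cdot a$ and $\delta(a) \in B$. The map $\delta$ is
locally nilpotent, because $t_i^{-1}\delta t_i$ raises degrees in
$A_{w'} \subseteq \UU_-$ by $\al_i$. The graded primes of $A_w$ are completely
prime \cite[Proposition 4.2]{GLet}. Since $Q$ is free abelian, the minimal
primes over a graded ideal are graded.

\subsection{}
For $\la \in P^+$ and $\xi \in V(\la)^*$ define
\[
L = \Theta_w(1 \otimes t_wv_\la) \in A_w \otimes V(\la), \qquad
b_w(\xi) = (\id \otimes \xi)(L) \in A_w .
\]
If $\xi$ has weight $\nu$, then $b_w(\xi)$ has degree $w\la - \nu$. Also
$b_w(\xi_{w\la}) \doteq 1$. Consider the Demazure modules and annihilators
\[
V_w(\la) = \UU_+t_wv_\la, \qquad V^y(\la) = \UU_-t_yv_\la, \qquad
N_y(\la) = V^y(\la)^\perp \subseteq V(\la)^* .
\]
The space $N_y(\la)$ is spanned by weight vectors and is stable under $\UU_-$.
The element $b_w(\xi)$ depends only on $\eta = \xi|_{V_w(\la)}$, and we also
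denote it by $b_w(\eta)$. Restriction maps $N_y(\la)$ onto
$(V_w(\la) \cap V^y(\la))^\perp \subseteq V_w(\la)^*$.

\subsection{}
\label{dict}
Our notation is related to that of \cite{Y2} by the graded antiautomorphism
$\tau$ of $\UU$ that fixes $E_i, F_i$ and inverts $K_i$. Since
$\tau t_i \tau = T_i$ \cite[8.18]{Ja}, we have $\tau(A_w) = \UU^w_-$, and the
element denoted by $\psi_w(d^{w,\la}_\eta)$ in \cite{Y2} is a nonzero multiple
of $\tau(b_w(\eta))$. Weights of functionals carry the opposite sign there.
Finally, $\tau$ turns a relation $ua = (\mu \cdot a)u$, valid for all $a$, into
the same relation for $\tau(u)$ and $-\mu$. So it suffices to work with $A_w$.

\section{Polynormal sequences in the algebras $A_w$}
\label{poly}

\subsection{}
A sequence $u_1, u_2, \dots$ of homogeneous elements of $A_w$ is called
\emph{$P$-polynormal} if there are $\mu_j \in P$ such that
\[
u_ja \equiv (\mu_j \cdot a)u_j \mod \langle u_1, \dots, u_{j-1}\rangle
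\qquad \text{for all $a \in A_w$ and all $j$.}
\]
The right ideal generated by such a sequence is two-sided. For $y \in W$ let
$I_w(y)$ be the ideal generated by all $b_w(N_y(\la))$, $\la \in P^+$. By
\S\ref{dict}, the following theorem contains \cite[Theorems 3.4 and 3.6]{Y2}.

\begin{theorem}
\label{tmain}
Let $\KK$ be any field, $q \in \KK^*$ not a root of unity, and $y, w \in W$.
For each $\la$ in a finite set $\Sigma \subset P^+$ choose a basis of weight
vectors of $(V_w(\la) \cap V^y(\la))^\perp \subseteq V_w(\la)^*$. List all these
vectors as $\eta_1, \eta_2, \dots$, with $\eta_j \in V_w(\la_j)^*$ of weight
$\nu_j$, in any order such that $j<k$ whenever $\la_j = \la_k$ and
$\nu_j > \nu_k$.

(a) The sequence $b_w(\eta_1), b_w(\eta_2), \dots$ is $P$-polynormal, with
$\mu_j = \nu_j + w\la_j$.

(b) For $\Sigma = \{\om_1, \dots, \om_r\}$ it generates $I_w(y)$.

(c) The map $y \mapsto I_w(y)$ is a bijection from $\{y \in W \mid y \le w\}$
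to the set of graded prime ideals of $A_w$.
\end{theorem}

\subsection{}
Part (a) is a consequence of the next lemma. In it, $La$ means that the first
tensor factor of $L$ is multiplied by $a$ on the right.

\begin{lemma}
\label{lkey}
If $a \in A_w$ has degree $-\ga$, then
\[
\Delta(a) \in A_w \otimes \UU \qquad \text{and} \qquad
\Delta(a)L = q^{\langle \ga, w\la\rangle}La .
\]
\end{lemma}

\begin{proof}
Both statements are multiplicative, so let $a = x_j$ and $\ga = \be_j$. By
\eqref{tw} for $w_j$, the element $a$ acts on a tensor product $M \otimes M'$ as
\[
\Theta_{w_j}\,(x_j \otimes K_{-\ga} + 1 \otimes x_j)\,\Theta_{w_j}^{-1}.
\]
For fixed $M'$ all three factors lie in $A_w \otimes \End M'$. As $M$ and $M'$
are arbitrary, $\Delta(a) \in A_w \otimes \UU$.

By \cite[8.20]{Ja}, the element
\[
a' = t_w^{-1}(a) \doteq t_{i_l}^{-1} \cdots t_{i_{j+1}}^{-1}(K_{i_j}^{-1}E_{i_j})
\]
lies in $K_{w^{-1}\ga}\,\UU_+$. The $E_i$ annihilate $v_\la$, so for $v \in M$
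\[
a'(v \otimes v_\la) = q^{\langle \ga, w\la\rangle}\, a'v \otimes v_\la .
\]
Apply $t_w$ to both sides. By \eqref{tw}, $t_w(v \otimes v_\la)$ is the result
of applying the first tensor factor of $L$ to $t_wv$. Hence $\Delta(a)L$ and
$q^{\langle \ga, w\la\rangle}La$ agree on every vector $t_wv$ of every module,
and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} (a)]
The part of $\Delta(a)$ whose second factor has degree $0$ is
$a \otimes K_{-\ga}$. Apply $\id \otimes \xi$ to the identity of
Lemma \ref{lkey}, where $\xi \in V(\la)^*$ has weight $\nu$. The result is
\begin{equation}
\label{comm}
b_w(\xi)\,a = \big((\nu + w\la) \cdot a\big)\, b_w(\xi) + \sum_k a_k\, b_w(\xi f_k),
\end{equation}
with $a_k \in A_w$ and with $f_k \in \UU_-$ homogeneous of nonzero degree. Let
$\xi \in N_y(\la_j)$ be a weight vector that restricts to $\eta_j$. Each
$\xi f_k$ lies in $N_y(\la_j)$ and has weight greater than $\nu_j$. Its
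restriction is therefore a combination of $\eta_1, \dots, \eta_{j-1}$.
\end{proof}

For $a = x_1$, formula \eqref{comm} reads
\begin{equation}
\label{commx}
b_w(\xi)\,x_1 - q^{-\langle \al_{i_1}, \nu + w\la\rangle}\, x_1 b_w(\xi)
\doteq b_w(\xi F_{i_1}).
\end{equation}

\section{Generators of the $\Tset^r$-primes of $A_w$}
\label{gen}

\subsection{}
For $y \in W$ put
\[
J_w(y) = \sum_{k=1}^r b_w(N_y(\om_k))A_w, \qquad d_y = b_w(\xi_{y\rho}).
\]
By Theorem \ref{tmain} (a), $J_w(y)$ is a graded two-sided ideal. We say that a
graded prime $\p$ of $A_w$ has \emph{type} $u \in W$ if
\[
b_w(N_u(\la)) \subseteq \p \quad \text{and} \quad b_w(\xi_{u\la}) \notin \p
\qquad \text{for all } \la \in P^+ .
\]

\begin{lemma}
\label{ltype}
Every graded prime $\p$ has a type $u$, and $d_u$ is normal modulo $\p$. For
$y \in W$,
\begin{equation}
\label{bounds}
J_w(y) \subseteq \p \;\Rightarrow\; u\rho \le y\rho, \qquad\quad
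d_y \notin \p \;\Rightarrow\; y\rho \le u\rho .
\end{equation}
Thus the type is unique, and it equals $y$ if and only if
$J_w(y) \subseteq \p$ and $d_y \notin \p$.
\end{lemma}

\begin{proof}
Call a weight vector $\xi \in V(\la)^*$ \emph{critical} if
$b_w(\xi) \notin \p$ but $b_w(\xi f) \in \p$ for all homogeneous
$f \in \UU_-$ of nonzero degree. A $\UU_-$-stable subspace $N$ that is spanned
by weight vectors and satisfies $b_w(N) \not\subseteq \p$ contains a critical
vector: take a weight vector of maximal weight among those with
$b_w(\xi) \notin \p$. This applies to $N = V(\la)^*$.

Let $\xi \in V(\la)^*$ and $\xi' \in V(\la')^*$ be critical, of weights $\nu$
and $\nu'$. For both of them the sum in \eqref{comm} lies in $\p$. So we can
commute $b_w(\xi)$ past $b_w(\xi')$ in the domain $A_w/\p$ in two ways.
Comparing the powers of $q$ gives
\[
\langle \nu + w\la, w\la' - \nu'\rangle + \langle \nu' + w\la', w\la - \nu\rangle = 0,
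\quad \text{that is,} \quad \langle \nu, \nu'\rangle = \langle \la, \la'\rangle .
\]
Fix a critical $\xi$ for $\la = \rho$. Taking $\xi' = \xi$ shows that $\nu$ has
the same length as $\rho$, so $\nu = u\rho$ for some $u \in W$. For any
critical $\xi'$ we then get $\langle \rho, \la' - u^{-1}\nu'\rangle = 0$. Since
$\la' - u^{-1}\nu' \in Q^+$, this forces $\nu' = u\la'$. Hence $\xi_{u\la'}$ is
critical and $N_u(\la')$ contains no critical vector. So $\p$ has type $u$, and
$d_u$ is normal modulo $\p$ by \eqref{comm}.

All weights of $V^y(\la)$ are $\le y\la$. If $J_w(y) \subseteq \p$, then
$\xi_{u\om_k} \notin N_y(\om_k)$, so $u\om_k \le y\om_k$ for all $k$. If
$d_y \notin \p$, then $\xi_{y\rho} \notin N_u(\rho)$, so $y\rho \le u\rho$.
\end{proof}

The rest of the section is devoted to the following statement.

\begin{proposition}
\label{pind}
If $y \not\le w$, then $J_w(y) = A_w$. If $y \le w$, then there is exactly one
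graded prime of type $y$, and it equals $J_w(y)$.
\end{proposition}

This implies parts (b) and (c) of Theorem \ref{tmain}, because every graded
prime has a unique type $y$ and then contains $I_w(y) \supseteq J_w(y)$.

\subsection{}
Let $w \ne 1$. We use the notation $i, w', x, B$ of \eqref{Ore}, and drop the
index $i$ from $E_i, F_i, K_i, t_i, \al_i$. The leading coefficient of
$\sum_{k \le n} x^ka_k$, where $a_k \in B$ and $a_n \ne 0$, is $a_n$. The
leading coefficients of the elements of a graded ideal $I$ of $A_w$, together
with $0$, form a graded ideal $\lc(I)$ of $B$.

\begin{lemma}
\label{llc}
Let $I$ be a graded ideal of $A_w$, and let $f \ne 0$ be homogeneous with
$fx \doteq xf$. If the leading coefficient $a$ of $f$ lies in $\lc(I)$, then
$x^Nf \in I$ for some $N$.
\end{lemma}

\begin{proof}
Write $fx = \kappa xf$, so that $\sigma(a) = \kappa a$. After multiplying $f$
on the left by a power of $x$, we may assume that $f \equiv f' \bmod I$, where
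$f'$ is homogeneous of the same $Q$-degree as $f$ and has lower degree in $x$.
Then $f'$ is a sum of terms $x^ka'$ with $\deg a' = \deg a - j\al$ and
$j \ge 1$. The operators
\[
D_j(h) = hx - \kappa q_i^{2j}\, xh \qquad (h \in A_w,\ j \ge 1)
\]
commute and preserve $I$. For a term as above, $D_j(x^ka') = x^k\delta(a')$,
and $\deg \delta(a') = \deg a - (j+1)\al$. Since $\delta$ is locally nilpotent,
$D_1 \cdots D_N$ annihilates $f'$ for large $N$. On the other hand,
$D_1 \cdots D_N(f) \doteq x^Nf$.
\end{proof}

\subsection{}
Fix a pair $y < z = s_iy$ in $W$. For a fundamental weight $\la$ abbreviate
$V = V(\la)$, $V^y = V^y(\la)$, $N_y = N_y(\la)$, and similarly for $z$. Then
$V^y = \UU_iV^z$, and the Demazure character formula gives
\begin{equation}
\label{Dem}
\dim V^y = \sum_\nu \big(1 - \langle \nu, \al^\vee\rangle\big) \dim (V^z)_\nu .
\end{equation}
See \cite{Ka} for generic $q$. The formula holds for all $\KK$ and $q$, because
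over $\Zset[q^{\pm1}]$ a Demazure module is spanned by a part of the global
basis \cite[\S 3]{RH}. (These sources treat $\UU_+$. The Chevalley involution
exchanges the two cases.)

Let $M_k$ be the simple $\UU_i$-module of dimension $k+1$, and denote its
highest and lowest weight vectors by $v_+$ and $v_-$. The next lemma is a
concrete form of the known fact that $V^y$ is induced from $V^z$ by Joseph's
functor, cf.\ \cite[\S 5]{RH}.

\begin{lemma}
\label{lDem}
The $\UU_i$-module $V^y$ is a direct sum of modules $M_k \otimes M_n$, in such
a way that $V^z$ is the sum of the subspaces $M_k \otimes v_-$.
\end{lemma}

\begin{proof}
Decompose $V^z$ into Jordan blocks $\Span\{v, Fv, \dots, F^kv\}$ for $F$, with
$v$ a weight vector. Write the $\UU_i$-weight of $v$ as $k-n$. Since
$F^{k+1}v = 0$, the $M_p$-isotypic component of $v$ vanishes unless
$|k-n| \le p \le k+n$ and $p \equiv k+n \bmod 2$. So $n \ge 0$, and these $M_p$
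are the simple summands of $M_k \otimes M_n$. The vector $v_+ \otimes v_-$
generates $M_k \otimes M_n$, so it has a nonzero component in each summand.
Hence there is a $\UU_i$-map $M_k \otimes M_n \to V^y$ with
$v_+ \otimes v_- \mapsto v$. It carries $M_k \otimes v_-$ onto the block. The
sum of these maps has image $\UU_iV^z = V^y$. It is injective because the block
contributes $(k+1)(n+1)$ to the right hand side of \eqref{Dem}.
\end{proof}

In type $A$ the lemma is clear without \eqref{Dem}. There the weight spaces of
$V$ are lines, and $V^y$ is a sum of $\al$-strings of length at most $2$. Each
string meets $V^z$ either in itself or in its lowest line.

For $u \in W$ put $J'(u) = t(J_{w'}(u))$, an ideal of $B$. Since
$N_y \subseteq N_z$, we have $J'(y) \subseteq J'(z)$ and
$J_w(y) \subseteq J_w(z)$.

\begin{lemma}
\label{llin}
(a) $J_w(y) = \bigoplus_k x^kJ'(y)$.

(b) $xJ'(u) \subseteq J_w(u) + B$ for $u = y$ and for $u = z$.
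\end{lemma}

\begin{proof}
Define a left $\KK[x]$-linear map $b' \colon V^*[x] \to A_w$ by
$b'(\xi) = t(b_{w'}(\xi t))$ for $\xi \in V^*$. The operator
$g = \exp_{q_i}(xE)$ acts invertibly on $V[x]$ and on $V^*[x]$. Splitting off
the first factor of $\Theta_w$ gives
\begin{equation}
\label{rec}
b_w(\xi) = b'(\xi g).
\end{equation}
This formula is valid for every $\la \in P^+$.

(a) By \eqref{Ore} and \eqref{commx}, $J_w(y)$ is the sum of the spaces
$\KK[x]\,b_w(N_y)B$ over the fundamental weights. The space $N_y$ is stable
under $E$ and $t$. So $N_y[x]g = N_y[x]$, and \eqref{rec} gives
$\KK[x]\,b_w(N_y) = \KK[x]\,t(b_{w'}(N_y))$.

(b) For $u = y$ this follows from (a). Let $u = z$. The elements $a \in B$ with
$xa \in J_w(z) + B$ form a right ideal. So it suffices to treat
$a = b'(\zeta)$, where $\zeta \in V^*$ vanishes on $tV^z$. We will find
$\zeta_0 \in V^*$ such that $x\zeta + \zeta_0$ vanishes on $g^{-1}V^z$. Then
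$x\zeta + \zeta_0 \in N_z[x]g$, and \eqref{rec} yields
$xa + b'(\zeta_0) \in J_w(z)$.

On a summand $M_k \otimes M_n$ from Lemma \ref{lDem} we have
\[
g^{-1} = \exp_{q_i}(xK \otimes E)^{-1}\exp_{q_i}(xE \otimes 1)^{-1},
\]
and the right factor preserves $(M_k \otimes v_-)[x]$. So $g^{-1}V^z$ lies in
the $\KK[x]$-span of the vectors
\begin{equation}
\label{vectors}
\exp_{q_i}(xK \otimes E)^{-1}(v \otimes v_-) = \sum_{j=0}^n x^jv^{(j)}, \qquad
v^{(j)} \doteq v \otimes E^jv_- ,
\end{equation}
where $v$ runs over a weight basis of $M_k$ in each summand. The $v^{(j)}$ form
a basis of $V^y$. By \eqref{rank1}, $t(M_k \otimes v_-) = M_k \otimes v_+$, so
$\zeta(v^{(n)}) = 0$. Choose $\zeta_0$ with $\zeta_0(v^{(0)}) = 0$ and
$\zeta_0(v^{(j)}) = -\zeta(v^{(j-1)})$ for $j \ge 1$. The value of
$x\zeta + \zeta_0$ on \eqref{vectors} then telescopes to $0$.
\end{proof}

\subsection{}
Put $d'_u = t(b_{w'}(\xi_{u\rho})) \in B$ and
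$p = \langle y\rho, \al^\vee\rangle > 0$. The weights $y\rho$ and $z\rho$ are
the two ends of an $\al$-string of $V(\rho)$. Thus
\[
\xi_{y\rho}F = 0 = \xi_{z\rho}E, \qquad \xi_{y\rho}E^p \doteq \xi_{z\rho}, \qquad
\xi_{z\rho}F^p \doteq \xi_{y\rho},
\]
and $t$ interchanges $\xi_{y\rho}$ and $\xi_{z\rho}$ up to scalars. Formula
\eqref{rec} gives
\begin{equation}
\label{dd}
d_z \doteq d'_y, \qquad d_y = c\,x^pd'_y + \dots + c'd'_z \quad (c, c' \in \KK^*),
\end{equation}
where the omitted terms have degrees $1, \dots, p-1$ in $x$. By \eqref{commx},
$d_y$ lies in both ideals $\langle d_z\rangle$ and $\langle x\rangle$, and
$d_yx \doteq xd_y$. The constant term of the last relation is
$\delta(d'_z) = 0$. Together with \eqref{dd}, this shows that
\begin{equation}
\label{ff}
f \in \langle x\rangle \quad \text{and} \quad fx \doteq xf
\qquad \text{for $f = d_y$ and for $f = d'_z$.}
\end{equation}

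\begin{proof}[Proof of Proposition \ref{pind}]
We use induction on the length of $w$. Let $w = 1$. Then $A_w = \KK$, and
$J_1(1) = 0$ has type $1$. If $y \ne 1$, then $y\om_k \ne \om_k$ for some $k$,
so $\xi_{\om_k} \in N_y(\om_k)$ and $1 \in J_1(y)$.

Assume the statement for $w'$. For every $u \in W$ it has the following
consequence.

\smallskip
$(*)$ \emph{A graded ideal of $B$ that strictly contains $J'(u)$ contains a
power of $d'_u$.}
\smallskip

\noindent
Indeed, the minimal primes over such an ideal are graded, contain $J'(u)$, and
do not have type $u$. By Lemma \ref{ltype} they all contain $d'_u$.

We treat the two elements of a pair $y < z = s_iy$ together. By the lifting
property of the Bruhat order, the conditions $y \le w'$, $y \le w$ and
$z \le w$ are equivalent. If they fail, then
$1 \in J'(y) \subseteq J_w(y) \subseteq J_w(z)$ and we are done. Assume that
they hold.

\emph{Existence.} By Lemma \ref{llin} (a), $A_w/J_w(y)$ is a skew polynomial
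ring in $x$ over the domain $B/J'(y)$. By \eqref{dd}, the images of $d_y$ and
$d_z$ in it are nonzero, of degrees $p$ and $0$ in $x$. So $J_w(y)$ is a graded
prime of type $y$, and $d_y$ is normal modulo it. For reasons of degree, the
graded ideal $J_w(y) + d_yA_w$ contains no power of $d_z$. Hence some minimal
prime over it omits $d_z$. The type $u$ of this prime is not $y$, and
$z\rho \le u\rho \le y\rho$ by \eqref{bounds}. Thus $u\rho$ lies on the segment
from $z\rho$ to $y\rho$ and has the same length as its ends. Therefore $u = z$.

\emph{Uniqueness.} Let $\p$ be any graded prime of type $u \in \{y,z\}$. It
contains $J_w(u)$, and we show that the two are equal. Since
$d_u \in \langle d_z\rangle$ and $d_u \notin \p$, no power of
$d_z \doteq d'_y$ lies in $\p$. By $(*)$,
\[
\p \cap B = J'(y).
\]

Lemma \ref{llin} (b) gives $\lc(\p) \supseteq J'(u)$. Suppose that the
inclusion is strict. Then $\lc(\p)$ contains a power $(d'_u)^k$ by $(*)$. Also
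$J'(u) \ne B$, so $d'_u \notin J'(u)$ by induction. Put $f = d_y$ if $u = y$,
and $f = d'_z$ if $u = z$. In both cases $f \notin \p$; in the second case this
is because $\p \cap B \subseteq J'(z)$. The leading coefficient of $f^k$ is a
nonzero multiple of $(d'_u)^k$. By \eqref{ff} and Lemma \ref{llc},
$x^Nf^k \in \p$ for some $N$. Hence $x \in \p$, and then $f \in \p$ by
\eqref{ff}. This contradiction proves that $\lc(\p) = J'(u)$.

By Lemma \ref{llin} (b), we can now lower the degree in $x$ of any element of
$\p \setminus B$ by subtracting an element of $J_w(u)$. Therefore
$\p = J_w(u) + (\p \cap B) = J_w(u)$.
\end{proof}

\section{The case of quantum matrices}
\label{GL}

\subsection{}
Let $\g = \mathfrak{sl}_{m+n}$ and
\[
w = (s_m \cdots s_1)(s_{m+1} \cdots s_2) \cdots (s_{m+n-1} \cdots s_n).
\]
The $i$-th letter of the $j$-th bracket is $s_{m+j-i}$. Denote the
corresponding generator of $A_w$ by $x_{ij}$. It has degree
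$-(\al_{m+1-i} + \dots + \al_{m+j-1})$. The elements $X_{ij} = \tau(x_{ij})$
identify $\UU^w_-$ with $R_q[M_{m,n}]$. This is \cite[Proposition 2.1.1]{MC},
transported by the Chevalley involution and a rescaling of rows and columns.
The graded ideals of $\UU^w_-$ become the $\Tset^{m+n}$-invariant ideals. For
sets of rows $R$ and columns $C = \{j_1 < \dots < j_h\}$ of equal size, the
quantum minor is
\[
\Delta^q_{R,C} = \sum_\pi (-q)^{-\inv(\pi)} X_{\pi(j_h)j_h} \cdots X_{\pi(j_1)j_1},
\]
where $\pi$ runs over the bijections $C \to R$ and $\inv$ counts inversions.

Write $[a,b] = \{a, \dots, b\}$. The module $V(\om_k)$ has a weight basis $v_S$
indexed by the $k$-subsets $S \subset [1,m+n]$, with $v_{\om_k} = v_{[1,k]}$.
The operator $E_p$ replaces $p+1$ by $p$ in $S$, and $F_p$ does the reverse.
They give $0$ when this is impossible. Let $\xi_S$ be the dual basis. Order the
$k$-subsets by comparing their increasing enumerations term by term. Then
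$S < S'$ exactly when $v_S$ has greater weight than $v_{S'}$, and
\begin{equation}
\label{DemA}
V_w(\om_k) = \Span\{v_S \mid S \le w[1,k]\}, \qquad
V^y(\om_k) = \Span\{v_S \mid S \ge y[1,k]\}.
\end{equation}
The set $w[1,k]$ equals $[m+1,m+k]$ for $k \le n$, and
$[1,k-n] \cup [m+1,m+n]$ for $k > n$. So $S \le w[1,k]$ means that $S$ arises
from $w[1,k]$ by exchanging some elements $m+j$, $j \in C \subseteq [1,n]$, for
elements $m+1-i$, $i \in R \subseteq [1,m]$. In that case put
$\Delta^q(S) = \Delta^q_{R,C}$.

\begin{lemma}
\label{lminor}
If $S \le w[1,k]$, then $\tau(b_w(\xi_S)) = \Delta^q(S)$.
\end{lemma}

\begin{proof}
On $V(\om_k)$ we have $E_p^2 = 0$. So $L$ is obtained from
$1 \otimes v_{[1,k]}$ by reading the word for $w$ from right to left and
applying the operators
\[
1 \otimes t_p + x_{ij} \otimes E_pt_p, \qquad p = m+j-i .
\]
Here $t_pv_{S'} = v_{s_pS'}$, except for an extra factor $-q^{-1}$ when
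$S' \cap \{p,p+1\} = \{p+1\}$. Moreover $E_pt_pv_{S'} = v_{S'}$ when
$S' \cap \{p,p+1\} = \{p\}$, and $E_pt_pv_{S'} = 0$ otherwise.

The wiring diagram of the word is a grid. Column wire $j$ runs from position
$j$ to position $m+j$ and meets the rows in decreasing order. Row wire $i$ runs
from position $m+n+1-i$ to position $m+1-i$ and meets the columns in decreasing
order. View the elements of a subset as particles on the wires. At the crossing
$(i,j)$ the first summand leaves all particles on their wires. It contributes
$-q^{-1}$ if the row is occupied and the column is empty, and $1$ otherwise.
The second summand moves a particle from column $j$ to row $i$, which must be
empty, and contributes $x_{ij}$.

Particles never return to the columns. So the terms ending in $v_S$ correspond
to the bijections $\pi \colon C \to R$. An initially empty column ($j > k$)
meets only empty rows, and an initially occupied row ($i > m+n-k$) meets only
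occupied columns. Hence the factors $-q^{-1}$ occur exactly at the crossings
$(\pi(j'), j)$ with $j < j'$ in $C$ and $\pi(j) > \pi(j')$. Therefore
\[
b_w(\xi_S) = \sum_\pi (-q)^{-\inv(\pi)} x_{\pi(j_1)j_1} \cdots x_{\pi(j_h)j_h},
\]
and it remains to apply $\tau$.
\end{proof}

\subsection{}
We arrive at the Goodearl--Lenagan conjecture, in the explicit form of
\cite[Theorem 4.4]{Y2} and without its restrictions on $\KK$ and $q$.

\begin{theorem}
Let $\KK$ be any field and $q \in \KK^*$ not a root of unity. The
$\Tset^{m+n}$-invariant primes of $R_q[M_{m,n}]$ are the ideals $\tau(I_w(y))$,
$y \le w$. For such $y$, list all sets $S \subset [1,m+n]$ satisfying
\[
k = |S| \in [1,m+n-1], \qquad S \le w[1,k], \qquad S \not\ge y[1,k],
\]
in any order in which $S$ precedes $S'$ whenever $|S| = |S'|$ and $S < S'$.
Then the quantum minors $\Delta^q(S)$ form a $P$-polynormal generating sequence
of $\tau(I_w(y))$.
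\end{theorem}

\begin{proof}
By \eqref{DemA}, the restrictions of the corresponding functionals $\xi_S$ form
a list as in Theorem \ref{tmain}, with $\Sigma$ the set of fundamental weights.
Apply that theorem, \S\ref{dict} and Lemma \ref{lminor}.
\end{proof}

\end{document}
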